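\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{On the entropy jumps of small-world Ising networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy of metastable configurations of an Ising ring with sparse
random $\pm J$ shortcuts. A replica-symmetric calculation by Heylen \emph{et
al.}\ found that its ground-state value jumps when the ring coupling $J_0$ is
switched on. We prove that this is one of a dense set of jumps. For every mean
connectivity $c>0$, and whenever shortcuts of both signs occur, the
ground-state entropy is discontinuous at every rational value of $cJ_0/J$, and
the ground-state energy has a kink at each positive one. Replica symmetry is
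not assumed. In an explicit ferromagnetic region we also obtain the entropy as
a convergent series. There it is continuous at all irrational values, and the
jump at a fraction with denominator $q$ has size $e^{-\Theta(q)}$. At positive
temperature the generating function of metastable configurations jumps exactly
where $2cJ_0/J$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

A few random shortcuts are enough to bring all the nodes of a large ring within
a short distance of each other. Watts and Strogatz \cite{ws} proposed this as a
model for the `small worlds' seen in social and biological networks. For spin
systems the effect is drastic, since the ring alone cannot order at positive
temperature while the ring with shortcuts can \cite{bw,niko}. When the
shortcuts have random signs they also frustrate the ring, and the energy
landscape acquires many local minima.

Heylen, Skantzos, Busquets Blanco and Boll\'e \cite{heylen} counted these
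metastable configurations with replicated transfer matrices, extending work on
Poisson graphs \cite{bs} and Bethe lattices \cite{ppr}. Solving the
replica-symmetric equations numerically, they found that the ground-state
entropy jumps at ring coupling $J_0=0$ and then fades gradually as $J_0$ grows.
They attributed the jump to the disconnected clusters of the Poisson graph.

Little is known rigorously about such quantities on sparse graphs. Existing
counts of local minima in spin glasses mostly concern annealed averages in
fully connected models \cite{adlo,mw}, or approximately stable configurations
\cite{dgz}. The recently proved M\'ezard--Parisi formula \cite{mp} expresses
the pressure of a class of diluted spin glasses as an infimum over hierarchical
trial laws, but we know of no way to read off from it the zero-temperature
singularities in the couplings.

Spikes of the ground-state entropy at special ratios of couplings are familiar
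from other models. They occur in frustrated chains \cite{dvp} and in the
random-field model on the Bethe lattice \cite{bruinsma}, and they have been seen
numerically in random-field magnets on Euclidean lattices \cite{bd}. On a
Euclidean lattice one can also force degeneracy by a finite pattern of bonds
containing frustrated loops \cite{pp}. In the small-world spin glass we have no
exact recursion, and almost every finite neighborhood is an unfrustrated tree.
Whether a group of spins can flip at no cost is decided by the global ground
state.

In this paper we overcome this difficulty by a surgery on the graph which
prescribes the boundary spins of a finite tree, at a cost independent of the
temperature. We prove that the ground-state entropy jumps at \emph{every}
rational value of $cJ_0/J$, for every connectivity $c>0$ and every fraction
$0<p<1$ of ferromagnetic shortcuts. For the parameters of \cite{heylen}
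($c=2$, $J=1$, $p=1/2$) there is thus a jump at every rational $J_0$, and the
entropy is monotone on no interval. In an explicit region with $p>1/2$ we show
that the result is sharp, both in the location of the jumps and in the
exponential order of their size.

Section \ref{sec:model} defines the model. Section \ref{sec:surgery} develops
the surgery and Section \ref{sec:islands} solves the ferromagnetic region. The
theorems are stated and their proofs completed in Section \ref{sec:results}.
Section \ref{sec:discussion} discusses what remains open.

\section{The model}
\label{sec:model}

We place $N$ spins $\sigma_i=\pm1$ on a ring. Each pair of sites independently
receives a \emph{shortcut} with probability $c/N$. Its sign $J_{ij}$ is $+1$
with probability $p$ and $-1$ otherwise, and we put $J_{ij}=0$ if there is no
shortcut. We write $G$ for the resulting graph and $\E$ for the average over
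it. In \cite{heylen} ring bonds have strength $J_0$ and shortcuts have strength
$J/c$. Measuring energies in units of $J/c$ gives
\begin{equation}
H_a(\sigma)=-aR(\sigma)-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad
R(\sigma)=\sum_i\sigma_i\sigma_{i+1},\qquad a=\frac{cJ_0}{J}\ge0 .
\end{equation}
A bond is \emph{frustrated} if $\sigma_i\sigma_j$ is opposite to its sign, and
\emph{satisfied} otherwise. A frustrated ring bond is a \emph{wall}, and a site
without shortcuts is \emph{bare}. Let $E_0(a)$ be the minimum of $H_a$ and
$\Omega_N(a)$ the number of minimizers.

The local fields are $h_i=a(\sigma_{i-1}+\sigma_{i+1})+\sum_jJ_{ij}\sigma_j$. As
in \cite{heylen}, the set $\mathcal M(a)$ of metastable configurations is
defined by $\sigma_ih_i\ge0$ for all $i$. For $\beta\ge0$ let $Z_m$ and $Z$ be
the sums of $e^{-\beta H_a}$ over $\mathcal M(a)$ and over all configurations,
and put
\begin{equation}
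\phi_N(\beta,a)=\frac{\E\log Z_m}{N},\qquad
\psi_N(\beta,a)=\frac{\E\log (Ze^{\beta E_0})}{N}\in[0,\log2],\qquad
e_N(a)=\frac{\E E_0(a)}{N}.
\end{equation}
The set $\mathcal M(a)$ can change only when $2a$ is an integer. Apart from
these changes, all three functions are locally Lipschitz, uniformly in $N$.
Hence every sequence of sizes has a subsequence along which they converge for
all $\beta$ and $a$. We fix any such subsequence and call the limits $\phi$,
$\psi$ and $e_0$. None of our bounds depends on this choice.

The function $\phi$ is the generating function $-\beta f$ of \cite{heylen}, and
the entropy of metastable configurations is
$s_m=\phi-\beta\partial_\beta\phi$, with either one-sided derivative. Its
ground-state value is
\begin{equation}
s_0(a)=\lim_{\beta\to\infty}s_m(\beta,a)=\lim_{\beta\to\infty}\psi(\beta,a).
\label{eq:s0}
\end{equation}
To prove the second equality, let $d_a$ be the least positive element of
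$\{0,\pm2a\}+\mathbb Z$. Flipping an unstable spin lowers the energy by at
least $2d_a$. Repeated flips therefore take any $\sigma$ to a metastable
configuration whose energy is lower by at least $2d_a$ times their Hamming
distance, so that
\[
Z_m\le Z\le Z_m\,(1+e^{-2\beta d_a})^N .
\]
The convex nonincreasing functions $\psi$ and $\psi_m=\phi+\beta e_0$ thus have
the same limit as $\beta\to\infty$. Finally
$s_m=\psi_m-\beta\partial_\beta\psi_m$, and convexity gives
$0\le-\beta\partial_\beta\psi_m\le2[\psi_m(\beta/2)-\psi_m(\beta)]\to0$.

\section{Local surgery}
\label{sec:surgery}

In this section $0<p<1$ and $p_*=\min(p,1-p)$. We fix a rational $a$ and work
at a ring coupling $b$, which will later tend to $a$. The Gibbs measure
proportional to $e^{-\beta H_b}$ on all configurations is denoted by $\mu_G$.

\subsection{Frustrated bonds and bare sites}

\begin{lemma}\label{lem:raw}
There is $\rho=\rho(c,p)>0$ with the following property. Draw $G$, and then
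$\sigma$ from $\mu_G$. With probability $1-o(1)$, uniformly in $\beta,b\ge0$:

(i) there are at least $\rho N$ frustrated shortcuts or at least $\rho N$
walls;

(ii) there are at least $\rho N$ disjoint triples of consecutive bare sites, on
each of which $\sigma$ is constant;

(iii) all degrees are at most $\log N$.
\end{lemma}

\pf For fixed $\sigma$, each pair independently carries a frustrated shortcut
with probability at least $cp_*/N$. By Chernoff's bound, for large $N$ there
are fewer than $cp_*N/4$ of these with probability at most $e^{-cp_*N/20}$. At
most $2(e/\rho)^{\rho N}$ configurations have fewer than $\rho N$ walls, so a
union bound gives (i) for small $\rho$.

For (ii), cut the ring into blocks of four sites. By Chebyshev's inequality,
with high probability $(1+o(1))e^{-3c}N/4$ blocks start with three bare sites.
Given all other spins these triples are independent. Each has a constant state
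among its energy minimizers, so it is constant with probability at least $1/8$.
This gives (ii) for $\rho\le e^{-3c}/40$. Statement (iii) follows from the
binomial tail bound.
\epf

\subsection{Strings}

Write $2a=r/q$ in lowest terms, with $q=1$ if $a=0$, and set
\[
n_i=\lfloor2ai\rfloor-\lfloor2a(i-1)\rfloor,\qquad i=1,\dots,q .
\]
Then $0\le n_i\le2a+1$ and $\sum_in_i=r$. A \emph{string} is a sequence
$X=(x_1,\dots,x_q)$ of distinct sites in which consecutive members are joined
by shortcuts and $x_i$ has exactly $n_i$ further, outgoing, shortcuts. The far
ends of the outgoing shortcuts and the ring neighbors of the $x_i$ are the
\emph{anchors} of $X$. We require them to be $m=2q+r$ distinct sites outside
$X$.

The string is \emph{active} in $\sigma$ if there are signs $\zeta_i$ such that
both ring neighbors of $x_i$ have spin $\zeta_i$, every outgoing shortcut
$x_iy$ has $J_{x_iy}\sigma_y=-\zeta_i$, and
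$J_{x_ix_{i+1}}=\zeta_i\zeta_{i+1}$. For given $G$ this depends only on the
spins of the anchors. In the variables $t_i=\zeta_i\sigma_{x_i}$, the terms of
$H_b$ that involve an active string add up to
\begin{equation}
V_b(t)=-\sum_{i=1}^q(2b-n_i)t_i-\sum_{i=1}^{q-1}t_it_{i+1}.
\end{equation}

\begin{lemma}\label{lem:string}
The minimizers of $V_a$ are exactly $t\equiv1$ and $t\equiv-1$. For $b\ne a$
close enough to $a$, the minimizer of $V_b$ is unique.
\end{lemma}

\pf Let $f_i\in[0,1)$ be the fractional part of $2ai$. Then
$2a-n_i=f_i-f_{i-1}$ and $f_0=f_q=0$. Summation by parts gives
\[
V_a(t)=-\sum_{i=1}^{q-1}\big[t_it_{i+1}+f_i(t_i-t_{i+1})\big].
\]
Each bracket equals $1$ if $t_i=t_{i+1}$ and is at most $2f_i-1<1$ otherwise.
The second claim follows from $V_b=V_a-2(b-a)\sum_it_i$.
\epf

\subsection{The density of active strings}

The graph contains a positive density of strings. The difficulty is that at low
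temperature the spins might arrange themselves so that almost none is active.
The next proposition excludes this.

\begin{proposition}\label{prop:active}
For every integer $M\ge1$ there is $C=C(c,p,M)$ such that the following holds
for each rational $a\in[0,M]$ and all sufficiently large $N$. For every
$\beta\ge0$ and $b\in[1/M,M]$ one can choose in each graph $G$ a family
$\mathcal F$ of disjoint strings, no two joined by a bond, such that the number
$Y$ of active strings in $\mathcal F$ satisfies
\[
\E\,\mu_G(Y)\ge C^{-q}N .
\]
For $a=0$ this holds for all $b\ge0$.
\end{proposition}

Adding a satisfied bond, or deleting a frustrated one, can only raise the Gibbs
probability of a configuration. This monotonicity is a standard tool for
lattice spin glasses \cite{ns,ad}. We use in addition that the two ends of a
deleted frustrated bond stay tied together by the rest of the system. Such
pairs can serve as wires which lock the anchors to one another without creating
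short loops. We then count the modified graphs by the switching method
\cite{mckay}.

\medskip
\pf Relabel the sites at random, so that the ring is a uniformly random
Hamilton cycle, independent of the shortcuts. By Lemma \ref{lem:raw} we can fix
$\ell\in\{1,2\}$ so that, with probability at least $1/3$, (ii) and (iii) hold
and there are at least $\rho N$ frustrated shortcuts (if $\ell=1$) or walls (if
$\ell=2$). Call such a pair $(G,\sigma)$ \emph{good}. Put $K=12M^2$. The
constants $C_1,C_2,\dots$ depend only on $c,p,M$. Note that $m\le(2M+2)q$.

\emph{Step 1: plans.} A \emph{plan} $\pi$ for $G$ is a list of distinct sites,
together with spin values $\xi$ on all listed sites other than $x_1,\dots,x_q$.
The list has two parts.

The first part contains, for each $i\le q$, a triple $(y_i,x_i,y_i')$ of
consecutive bare sites with $\xi_{y_i}=\xi_{y_i'}$, and $n_i$ further bare
sites. These $n_i$ sites and $y_i,y_i'$ will be the anchors of $x_i$. We number
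the anchors $w_1,\dots,w_m$, taking first those of $x_1$, then those of $x_2$,
and so on.

The second part contains $K$ \emph{wires} for each $j<m$. If $\ell=1$, a wire
is a shortcut $uv$ that is frustrated in $\xi$. If $\ell=2$, it is a pair of
ring bonds $uv$, $u'v'$ with $\xi_u=\xi_{u'}=-\xi_v=-\xi_{v'}$.

The graph $G^\pi$ is obtained from $G$ by three operations.
\begin{enumerate}
\item Add the $q-1+r$ shortcuts that make $X=(x_1,\dots,x_q)$ a string, with
the signs that make it active in $\xi$.
\item For each wire, delete $uv$ if $\ell=1$. If $\ell=2$, replace the ring
bonds $uv,u'v'$ by ring bonds $uu',vv'$.
\item For each wire with index $j$, add shortcuts $w_ju$ and $vw_{j+1}$, with
the signs that are satisfied in $\xi$.
\end{enumerate}
Every added shortcut has an end that is bare in $G$, so none was already
present. We admit only plans for which the ring bonds of $G^\pi$ form a single
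cycle.

\emph{Step 2: Gibbs weights.} Writing $\xi$ also for the event that the spins
take the listed values, we claim that
\begin{equation}
\mu_{G^\pi}(\xi)\ge\mu_G(\xi)\qquad\text{for all }\beta\ge0 .
\label{eq:monotone}
\end{equation}
Let $\tau$ denote the spins outside $X$. Sum the Boltzmann factor of the bonds
touching $X$ over the spins of $X$, and call the result $Z_X(\tau)$ in $G$ and
$Z_X'(\tau)$ in $G^\pi$. Let $W(\tau)$ be the change of energy caused by
operations 2 and 3. The marginals of $\tau$ are related by
\[
\mu_{G^\pi}(\tau)=\frac{\Lambda(\tau)\mu_G(\tau)}{\mu_G(\Lambda)},\qquad
\Lambda(\tau)=e^{-\beta W(\tau)}\frac{Z_X'(\tau)}{Z_X(\tau)} .
\]
The function $\Lambda$ depends only on the listed spins, so it suffices to show
that it is maximal at $\xi$.

Call $j<m$ \emph{broken} if
$\tau_{w_j}\tau_{w_{j+1}}\ne\xi_{w_j}\xi_{w_{j+1}}$, and let $B$ be the number
of broken indices. In $\xi$, every bond deleted in operation 2 is frustrated,
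and every bond added in operations 2 and 3 is satisfied. Each of these bonds
therefore contributes twice its strength to $W(\tau)-W(\xi)$ if the product of
its end spins differs in $\tau$ and $\xi$, and zero otherwise. For broken $j$,
such a difference occurs on each of the $K$ paths $w_j,u,v,w_{j+1}$. No two
paths share a bond and all strengths are at least $1/M$, so
\begin{equation}
W(\tau)-W(\xi)\ge 2KB/M=24MB .
\label{eq:W}
\end{equation}

Next let $\chi_i=\tau_w\xi_w$, where $w$ is the first anchor of $x_i$, and
substitute $\sigma_{x_i}\to\chi_i\sigma_{x_i}$ in $Z_X'(\tau)$. Unless $x_i$
has an anchor $w_j$ with $j$ broken, the bonds from $x_i$ to its anchors and to
$x_{i+1}$ then have the same form as in $Z_X'(\xi)$. There are at most $B$
exceptional indices $i$. For each of them these bonds have total strength at
most $2b+n_i+1\le6M$. Hence
\[
|\log Z_X'(\tau)-\log Z_X'(\xi)|\le12M\beta B ,
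\]
and the same holds for $Z_X$. Together with (\ref{eq:W}) this gives
$\Lambda(\tau)\le\Lambda(\xi)$, which proves (\ref{eq:monotone}).

\emph{Step 3: counting.} Let $d=q+r+\ell K(m-1)$. We need three estimates.

First, if $(G,\sigma)$ is good, at least $(\rho N/3)^d$ plans agree with
$\sigma$. Choose successively $q$ triples, $r$ bare sites and $\ell K(m-1)$
frustrated bonds. By (iii), avoiding the sites already used excludes only
$O(\log N)$ options each time. When $\ell=2$, perform the replacements one at a
time. Orient the current ring and take both $u\to v$ and $u'\to v'$ among the
walls leading from $+$ to $-$, which are half of all its walls. The replacement
then reverses one segment of the ring. It leaves a single cycle and creates no
new wall.

Second, adding a shortcut of given sign multiplies the probability of a graph
by at least $cp_*/N$. Deleting one multiplies it by at least $(N-c)/c$, and
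changing the ring has no effect. The net number of added shortcuts is $d-1$, so
\[
\PP(G^\pi)\ge C_1^{-q}N^{1-d}\,\PP(G).
\]

Third, a pair $(G',X)$ arises from at most $C_2^q$ pairs $(G,\pi)$. In $G'$
each anchor is one of the at most $2M+5$ neighbors of a known $x_i$. Each $u$
or $v$ is one of the at most $2K+3$ neighbors of a known anchor. Each $u'$ or
$v'$ is a ring neighbor of $u$ or $v$, and each value of $\xi$ is one of two.
These data determine $\pi$, and they determine $G$ because $\xi$ fixes the
signs of the deleted shortcuts.

The event $\xi$ makes $X$ active in $G^\pi$. Combining the three estimates with
(\ref{eq:monotone}),
\begin{align}
\E\sum_X\mu_G(X\text{ active})
&\ge C_2^{-q}\sum_{G,\pi}\PP(G^\pi)\,\mu_{G^\pi}(\xi)
\ge (C_1C_2)^{-q}N^{1-d}\sum_G\PP(G)\sum_\pi\mu_G(\xi)\nonumber\\
&\ge\tfrac13(C_1C_2)^{-q}(\rho/3)^dN\ge C_3^{-q}N .
\label{eq:count}
\end{align}
For $a=0$ a string is a bare site, and it is active when its two neighbors
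agree. In that case the last bound in (\ref{eq:count}) follows for all $b\ge0$
directly from Lemma \ref{lem:raw}(ii).

\emph{Step 4: selection.} Sites of strings have at most $2M+5$ neighbors. At
most $q(2M+5)^{q-1}$ strings therefore pass through a given site, and a string
meets or is adjacent to fewer than $C_4^q$ others. Greedy coloring splits the
strings into at most $C_4^q$ families of the required kind. Let $\mathcal F$ be
the family with the largest Gibbs mean number of active strings.
\epf

\section{Island analysis of the ferromagnetic region}
\label{sec:islands}

In this section $1/2<p<1$, and $a\ge0$ is any real number satisfying
\begin{equation}
48\Big(\frac{1-p}{p}\Big)^{a/2}<c\,\theta^2,\qquad\theta=1-2\sqrt{p(1-p)} .
\label{eq:region}
\end{equation}
For given $c$ and $p$ this holds for all large $a$, and it holds for all
$a\ge0$ if $c>48/\theta^2$. Put
\[
\lambda=\tfrac12\log\frac{p}{1-p},\qquad \gamma=\frac{c\theta}{2},\qquad
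\alpha=\frac\theta6,\qquad\kappa=\frac{\gamma}{2\lambda}.
\]

\subsection{Localization of the ground states}

For a set $A$ of sites, let $2k(A)$ be the number of ring bonds leaving $A$,
and $n_-(A)$ the number of negative shortcuts inside $A$. Flipping $A$ in the
all-plus configuration changes $H_b$ by $2D_b(A)$. We define this function and
a lower bound for $D_a$ by
\[
D_b(A)=2b\,k(A)+\sum_{i\in A,\,j\notin A}J_{ij},\qquad
F(A)=D_a(A)-2n_-(A)-\kappa|A| .
\]
Each positive bond contributes its cut function to $F$, and a negative shortcut
$ij$ contributes $-|A\cap\{i,j\}|$. So $F$ is submodular:
$F(A\cup A')+F(A\cap A')\le F(A)+F(A')$. Both $F$ and $D_b$ are additive over
disjoint sets not joined by a bond. The following Peierls estimates are derived
in Appendix \ref{app:peierls}.

\begin{lemma}\label{lem:peierls}
(i) For $1\le n\le\alpha N$, the mean number of connected sets $A$ with $|A|=n$
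and $F(A)\le0$ is at most $Ne^{-\gamma n/3}/(2cn^2)$.

With probability $1-o(1)$ the following also hold.

(ii) $F(A)>0$ for all $A$ with $\alpha N/2\le|A|\le\alpha N$, and for all
connected $A$ with $\log^2N\le|A|\le\alpha N$.

(iii) $D_a(A)\ge\kappa|A|$ for all $A$ with $\alpha N/2\le|A|\le N/2$.
\end{lemma}

We adapt the isolated cores of Vir\'ag \cite{virag}. Using a submodular bound
to fix spins is also akin to persistency in quadratic optimization \cite{hhs}.
Call $A$ a \emph{core} if $F(A)\le F(A')$ for all $A'\subseteq A$, so that in
particular $F(A)\le0$. By additivity, components of cores are cores. By
submodularity, $F(A'\cup A)\le F(A')$ for any core $A$ and any set $A'$, so
unions of cores are cores.

Let $U$ be the union of all connected cores with fewer than $\log^2N$ sites,
and call its components \emph{islands}. Assume (ii) and (iii). If two of these
cores meet or are adjacent, their union is a connected core, and by (ii) it
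again has fewer than $\log^2N$ sites. The same is thus true of every island.
Moreover $|U|<\alpha N/2$, since otherwise some union of islands would violate
the first part of (ii).

Let $|A|\le\alpha N/2$, and let $A^*$ minimize $F$ over the subsets of
$A\cup U$. Its components are connected cores with at most $\alpha N$ sites, so
$A^*\subseteq U$ by (ii). Therefore $F(A\cup U)\ge F(A^*)\ge F(U)$, and
submodularity gives $F(A)\ge F(A\cap U)$. Now $n_-$ is increasing, and removing
one site changes $k$ by at most one. For $|b-a|\le\kappa/4$ we conclude that
\begin{equation}
D_b(A)\ge
\begin{cases}
D_b(A\cap U)+\frac\kappa2|A\setminus U|, & |A|\le\alpha N/2,\\[2pt]
\frac\kappa2|A|, & \alpha N/2\le|A|\le N/2,
\end{cases}
\label{eq:local}
\end{equation}
where the second line comes from (iii).

For an island $I$, let $\Omega_I(b)$ be the number of subsets of $I$ that
minimize $D_b$ among its subsets, let $D_I$ be this minimum, and put
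$Z_I=\sum_{A\subseteq I}e^{-2\beta(D_b(A)-D_I)}$. Up to a global flip, every
configuration has at most $N/2$ negative spins. Hence (\ref{eq:local}) yields
\begin{equation}
\Omega_N(b)=2\prod_I\Omega_I(b),\qquad
\prod_IZ_I\le Ze^{\beta E_0(b)}\le4(1+e^{-\beta\kappa})^N\prod_IZ_I .
\label{eq:factor}
\end{equation}

\subsection{The density of islands}

The \emph{type} $\Gamma$ of an island is the isomorphism class of the island
together with its incident bonds, labeled by kind and sign. Fix a site $i$, and
let $I_L$ be the union of all connected cores with at most $L$ sites that
contain $i$. It is determined by the neighborhood of radius $L$ of $i$, whose
law converges in total variation to that of the usual Poisson branching tree.

Under (ii), the set $I_L$ equals the island of $i$, or is empty if $i\notin U$,
unless that island has more than $L$ sites. By Lemma \ref{lem:peierls} the
exceptions have probability at most $\sum_{n>L}e^{-\gamma n/3}/(2cn)+o(1)$.
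Since $L$ is arbitrary, the law of the type of the island of $i$ converges in
total variation as $N\to\infty$. We write the limiting probability of type
$\Gamma$ as $|\Gamma|\nu_\Gamma$. Then $\nu_\Gamma$ is the number of islands of
type $\Gamma$ per site, and
\begin{equation}
\sum_{|\Gamma|=n}\nu_\Gamma\le\frac{e^{-\gamma n/3}}{2cn^2}.
\label{eq:tail}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Ground states}

Our main result holds for all connectivities and includes the symmetric spin
glass $p=1/2$.

\begin{theorem}\label{thm:main}
Let $c>0$ and $0<p<1$. For every rational $a=cJ_0/J\ge0$ there is $\delta>0$
such that
\begin{equation}
s_0(a)\ge\limsup_{b\to a,\ b\ne a}s_0(b)+\delta\log2 .
\label{eq:jump}
\end{equation}
If $a>0$ and $q$ is the denominator of $2a$, the one-sided derivatives of the
concave function $e_0$ satisfy
\begin{equation}
e_0'(a-)-e_0'(a+)\ge4q\delta .
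\label{eq:kink}
\end{equation}
For $1/M<a<M$ one can take $\delta=C^{-q}$, with $C=C(c,p,M)$.
\end{theorem}

\pf Take $b\ne a$ close to $a$. Let $\mathcal F$, $Y$ and $\delta=C^{-q}$ be as
in Proposition \ref{prop:active}, and write $\mu=\mu_G$. Define a measure
$\tilde\mu$ by drawing $\sigma$ from $\mu$ and resetting each active string of
$\mathcal F$ to $t\equiv1$ or $t\equiv-1$, by independent fair coins.

The spins outside the strings of $\mathcal F$ have the same law under $\mu$ and
$\tilde\mu$. They determine which strings are active, and given them the
strings are independent under both measures. The Shannon entropies therefore
satisfy
\[
S(\tilde\mu)=S(\mu)+\mu(Y)\,(\log2-\eta),
\]
where $\eta=\eta(\beta,b)$ is the entropy of the law proportional to
$e^{-\beta V_b}$. By Lemma \ref{lem:string}, $\eta\to0$ as $\beta\to\infty$,
and the resetting does not increase $H_a$.

The identity $S(\mu)=\log(Ze^{\beta E_0(b)})+\beta[\mu(H_b)-E_0(b)]$ has two
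nonnegative terms on the right. It gives $\E S(\mu)\ge N\psi_N(\beta,b)$ and
$\mu(H_b)-E_0(b)\le N\beta^{-1}\log2$. Since $|H_a-H_b|\le N|b-a|$, we get
\[
\tilde\mu(H_a)-E_0(a)\le N\big(2|b-a|+\beta^{-1}\log2\big).
\]
Now use $\tilde\mu$ as a trial measure in the Gibbs variational principle for
$H_a$, at any inverse temperature $\beta'$. Once $\eta\le\log2$, this gives
\begin{equation}
\psi_N(\beta',a)\ge\psi_N(\beta,b)+\delta(\log2-\eta)
-\beta'\big(2|b-a|+\beta^{-1}\log2\big).
\label{eq:master}
\end{equation}
Let $N\to\infty$, $\beta\to\infty$, $b\to a$ and $\beta'\to\infty$, in this
order. By (\ref{eq:s0}) the result is (\ref{eq:jump}).

For (\ref{eq:kink}) take $b=a$. Let $\sigma^\pm$ be obtained from $\sigma$ by
setting all active strings of $\mathcal F$ to $t\equiv\pm1$. Then
$H_a(\sigma^\pm)\le H_a(\sigma)$ and $R(\sigma^+)-R(\sigma^-)=4qY$. For
$0<\varepsilon<a$ it follows that
\[
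E_0(a+\varepsilon)+E_0(a-\varepsilon)
\le H_{a+\varepsilon}(\sigma^+)+H_{a-\varepsilon}(\sigma^-)
\le2H_a(\sigma)-4q\varepsilon Y .
\]
Average over $\sigma$ and $G$, divide by $N$, and let $\beta\to\infty$ and
$N\to\infty$. We obtain
$e_0(a+\varepsilon)+e_0(a-\varepsilon)-2e_0(a)\le-4q\delta\varepsilon$, which
implies (\ref{eq:kink}).
\epf

The ground-state density of walls is $(1+e_0')/2$ wherever the derivative
exists. By (\ref{eq:kink}) it drops discontinuously at every positive rational,
so the first-order transitions at zero temperature are dense in $J_0$.

In general the order of the limits $N\to\infty$ and $\beta\to\infty$ can affect
a residual entropy \cite{al}. The jumps are also present in the exact count of
ground states. Taking the last three limits in (\ref{eq:master}) at fixed large
$N$ gives
\[
\E\log\Omega_N(a)\ge\E\log\Omega_N(a\pm)+N\delta\log2
\]
for rational $a$, with only the upper sign at $a=0$. At irrational $a$ the
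function $\Omega_N$ is locally constant, since configurations of equal energy
then have equal $R$.

The next theorem shows that the set of jumps in Theorem \ref{thm:main} cannot
be enlarged in general, and that the exponential dependence on $q$ is the true
one.

\begin{theorem}\label{thm:sharp}
Let $1/2<p<1$ and assume (\ref{eq:region}). For all $b\ge0$ with
$|b-a|\le\kappa/4$,
\begin{equation}
s_0(b)=\lim_{N\to\infty}\frac{\E\log\Omega_N(b)}{N}
=\sum_\Gamma\nu_\Gamma\log\Omega_\Gamma(b),
\label{eq:series}
\end{equation}
where the limit exists along all $N$. The function $s_0$ is continuous at $a$
if and only if $a$ is irrational. If $2a$ is rational with denominator $q$,
then
\[
\limsup_{b\to a}|s_0(b)-s_0(a)|\le C'e^{-c\theta q/6},\qquad C'=C'(c,p).
\]
\end{theorem}

\pf We have $1\le\Omega_I\le Z_I\le2^{|I|}$. Graphs that violate Lemma
\ref{lem:peierls}(ii) or (iii) contribute $o(1)$ to $\psi_N$ and to
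$N^{-1}\E\log\Omega_N$. So (\ref{eq:factor}) and the convergence of the island
types give the second equality in (\ref{eq:series}), and also
\[
0\le\psi(\beta,b)-\sum_\Gamma\nu_\Gamma\log Z_\Gamma\le e^{-\beta\kappa}.
\]
Dominated convergence as $\beta\to\infty$ gives the first equality.

On subsets of an island, $D_b$ takes values $2bk+n$ with $n$ an integer and
$0\le k\le|\Gamma|$. Hence $\Omega_\Gamma(b)$ is constant near $a$ unless $2a$
is a fraction with denominator at most $|\Gamma|$. By (\ref{eq:tail}) the
series converges uniformly, so it is continuous at irrational $a$. At rational
$a$ only the terms with $|\Gamma|\ge q$ can jump, and their sum is at most
$\sum_{n\ge q}e^{-\gamma n/3}/(2cn)\le C'e^{-c\theta q/6}$. Discontinuity at
rational $a$ follows from Theorem \ref{thm:main}.
\epf

\subsection{Positive temperature}

At finite $\beta$ only the jumps with $q=1$ remain.

\begin{theorem}\label{thm:finite}
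Let $c>0$, $0\le p\le1$ and $0\le\beta<\infty$. The function $\phi(\beta,\cdot)$
is discontinuous at $a$ if and only if $r=2a$ is an integer. In that case, with
only the upper sign if $a=0$,
\[
\phi(\beta,a)-\phi(\beta,a\pm)\ge
\frac{(c/9)^re^{-9c(r+1)}}{20\,r!}\,\log(1+\omega),\qquad
\omega=2^{-7(r+1)}e^{-10\beta(r+1)^2}.
\]
In particular the total entropy $s_m(0,a)=\phi(0,a)$ is a step function with a
strict spike at each of these points.
\end{theorem}

\pf Continuity away from these points was noted in Section \ref{sec:model}. Let
$2a=r$. The stability conditions are closed, so
$\mathcal M(a\pm)\subseteq\mathcal M(a)$. The one-sided limit
$\phi(\beta,a\pm)$ is obtained by replacing $Z_m$ with
$Z_m^\pm=\sum_{\sigma\in\mathcal M(a\pm)}e^{-\beta H_a(\sigma)}$.

Cut the ring into blocks of nine sites. A \emph{star} consists of $r+1$ blocks,
with centers $x,y_1,\dots,y_r$, such that the only shortcuts touching them are
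$xy_1,\dots,xy_r$. A given block is the $x$-block of a star with probability
tending to $(c/9)^re^{-9c(r+1)}/r!$. Distinct stars are disjoint, except that
for $r=1$ each appears twice, and we then keep one copy. For large $N$ the
number $n$ of stars thus has mean at least $N(c/9)^re^{-9c(r+1)}/(20\,r!)$.

Take $\sigma\in\mathcal M(a\pm)$ and any set $T$ of stars, and modify each star
in $T$ as follows. In each block, leave the two end spins unchanged and copy
each of them to its neighbor inside the block. Set the five central spins of
the block of $y_j$ to $-J_{xy_j}$. Set the five central spins of the block of
$x$ to $+1$, except that $\sigma_x=\mp1$.

At coupling $a$ we now have $h_x=2a-r=0$ and
$\sigma_{y_j}h_{y_j}\ge2a-1\ge0$. Every other site of the star is bare and
agrees with a ring neighbor, and no field outside the star has changed. The new
configuration therefore lies in $\mathcal M(a)$. At coupling $a\pm$, the site
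$x$ of a star is unstable exactly when that star belongs to $T$. So the new
configuration determines $T$, and it comes from at most $2^{7(r+1)|T|}$
configurations $\sigma$. The energy has changed by at most
$[16(r+1)a+2r]\,|T|\le10(r+1)^2|T|$. Summing over $T$ gives
$Z_m\ge(1+\omega)^nZ_m^\pm$, and the bound follows on taking $\E\log$.
\epf

\subsection{Benchmark tests}

Three simple cases can be checked directly. For $p=1$ and $a>0$ every wall
costs $2a$, so $\psi\le\log(1+e^{-2\beta a})$ and $s_0=0$. Only the jump at
$a=0$ survives, in agreement with \cite{heylen}. This is also the only jump in
Theorem \ref{thm:main} whose proof uses no frustrated bonds.

For $c=0$ and $a>0$, metastability forbids two adjacent walls, so
$\phi(0,a)=\log[(1+\sqrt5)/2]$, whereas $\phi(0,0)=\log2$. Accordingly, the
bound of Theorem \ref{thm:finite} vanishes as $c\to0$ unless $r=0$.

Finally, the first string longer than one site occurs for $q=2$. At $a=1/4$ we
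have $V_a=-\frac12t_1+\frac12t_2-t_1t_2$, with values $-1,-1,0,2$. Neither spin
is free in a ground state, but the pair flips at no cost. Similar free pairs
were discussed by Boettcher \cite{boettcher} for Bethe lattices of odd degree.

\section{Discussion}
\label{sec:discussion}

The jump found in \cite{heylen} at $J_0=0$ belongs to a dense family. The other
jumps occur on a connected graph, and their cause is commensurability. At each
rational ratio there are finite trees which exchange ring energy for shortcut
energy at no cost, and frustration forces a positive density of them to be
active. An arbitrarily small change of $J_0$ then removes an extensive entropy.
The proof needs no description of the Gibbs state, so it applies whether or not
replica symmetry is broken.

Two questions remain open. We have not evaluated the entropy outside the region
(\ref{eq:region}) or at positive temperature, and so we have not determined
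where the replica-symmetric value of \cite{heylen} is exact. Nor have we proved
that $s_0$ is continuous at every irrational ratio outside that region. As an
infimum of continuous functions, $s_0$ is upper semicontinuous, and hence
continuous on a dense $G_\delta$ set. To go further one would have to exclude
first-order transitions between globally different ground states.

\appendix

\section{Derivation of the Peierls estimates of Lemma \ref{lem:peierls}}
\label{app:peierls}

Put $z=e^{-2\lambda a}$, so that (\ref{eq:region}) reads
$\sqrt z<\gamma\alpha/4$. Fix $A$ with $|A|=n$ and $k(A)=k$. Since
$pe^{-\lambda}+(1-p)e^{\lambda}=1-\theta$, for $n\le N/2$ we have
\begin{equation}
\E\,e^{-\lambda D_a(A)}=z^k\Big(1-\frac{c\theta}{N}\Big)^{n(N-n)}
\le z^ke^{-\gamma n}.
\label{eq:momD}
\end{equation}
In $\E\,e^{-\lambda F(A)}$, each pair inside $A$ contributes a further factor
$1+c(2p-1)/N\in[1,e^{c/N}]$. For $n\le\alpha N$ this gives
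\begin{equation}
\E\,e^{-\lambda F(A)}
\le z^k\exp\Big[n\Big(\frac\gamma2-2\gamma(1-\alpha)+\frac{c\alpha}2\Big)\Big]
\le z^ke^{-\gamma n},
\label{eq:momF}
\end{equation}
where we used $\alpha\le1/6$ and $c\alpha/2=\gamma/6$.

A set is determined up to complementation by its $2k$ boundary bonds on the
ring, so $\sum_Az^{k(A)}\le2e^{N\sqrt z}$. By Markov's inequality and
(\ref{eq:momD}), statement (iii) fails with probability at most
$2e^{N(\sqrt z-\gamma\alpha/4)}=o(1)$. The first part of (ii) follows in the
same way from (\ref{eq:momF}).

Now let $A$ consist of $k$ arcs of lengths $l_1,\dots,l_k$. If $A$ is
connected, some $k-1$ shortcuts join these arcs into a tree. By the weighted
form of Cayley's formula there are $n^{k-2}l_1\cdots l_k$ choices for the
$k-1$ pairs of sites. Requiring a given pair inside $A$ to carry a shortcut
replaces its factor in $\E\,e^{-\lambda F(A)}$ by $2pc/N\le2c/N$. The mean
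number in (i) is therefore at most
\[
\sum_{k\ge1}\frac{N^k}{k!}\sum_{l_1+\dots+l_k=n}n^{k-2}\,l_1\cdots l_k
\Big(\frac{2c}{N}\Big)^{k-1}z^ke^{-\gamma n}
\le\frac{Ne^{-\gamma n/3}}{2cn^2}\sum_{k\ge1}\Big(\frac{54cz}{\gamma^3}\Big)^k .
\]
Here we used $n^k/k!\le(3/\gamma)^ke^{\gamma n/3}$ and
$\sum_{l\ge1}le^{-\gamma l/3}\le(3/\gamma)^2$. By (\ref{eq:region}),
$54cz/\gamma^3<3\theta/16<1/2$, which proves (i). Summing (i) over
$n\ge\log^2N$ gives the second part of (ii).

\end{document}
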